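# An elementary proof of well-posedness for the cubic NLS on the line in almost critical spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Guo proved that the one-dimensional cubic Schrödinger equation is locally well-posed in the modulation spaces $M_{2,p}$, $2\le p<\infty$, and for small data in a logarithmically subcritical Orlicz space. We give one short proof of both theorems. The nonlinearity is estimated on a single level set of the resonance function, by the Cauchy–Schwarz inequality and Schur's test. The equation is then solved by contraction among absolutely convergent exponential sums in time. The proof also removes the smallness assumption in the Orlicz case, and a short supplement lowers the logarithmic exponent from $\gamma>2$ to $\gamma>1$.

## 1. Introduction

We consider, with either sign,
$$
iu_t+u_{xx}=\pm|u|^2u,\qquad u(0)=u_0,\qquad x\in\mathbb R. \tag{1}
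$$

Let $\Phi:[0,\infty)\to[0,\infty)$ be convex, with $\Phi(0)=0$ and $\Phi(s)>0$ for $s>0$. Put $E_n=[n,n+1)$ and
$$
\|a\|_\Phi=\inf\Big\{\lambda>0:\sum_{n\in\mathbb Z}\Phi(|a_n|/\lambda)\le1\Big\},\qquad
\|f\|_B=\big\|(\|f\|_{L^2(E_n)})_{n}\big\|_\Phi .
$$
Let $B$ be the Banach space of functions with $\|f\|_B<\infty$. The data space $\ell^\Phi L^2$ has norm $\|\hat u_0\|_B$, where the Fourier transform is unitary. There are two main examples.

* $\Phi(s)=s^p$ gives the modulation space $M_{2,p}$.
* $\Phi_\gamma(s)=\exp(-s^{-1/\gamma}+C_\gamma s)$, with $C_\gamma>0$ large enough for convexity, gives Guo's Orlicz space. It admits $\hat u_0(\xi)=(\log(2+|\xi|))^{-\gamma}$.

### Previous results

Tsutsumi [14] proved well-posedness in $L^2$. Vargas and Vega [15] treated data of infinite mass, and Grünrock [5] treated $\hat u_0\in L^p$ for all $1<p<\infty$. The problem is ill-posed for the Dirac mass, which lies in $M_{2,\infty}$ [8]. Guo [6, Theorems 1.4 and 1.8] proved the following.

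> **(G1)** Equation (1) is locally well-posed in $M_{2,p}$ for $2\le p<\infty$.
>
> **(G2)** For $\gamma>2$, it is well-posed on $[0,1]$ for small data in $\ell^{\Phi_\gamma}L^2$.

His proof uses the spaces $U^p$ and $V^p$ with their duality and interpolation theory, Strichartz and bilinear estimates, and an endpoint restriction estimate. These are combined in a case analysis of frequencies and modulations. For (G2) it also needs Orlicz duality and the asymptotics of conjugate Young functions.

Oh and Wang [11] made (G1) global, and Klaus [9] extended it to other modulation spaces. Both take Guo's result as an input. Infinite normal form iterations give another approach, carried out by Pattakos [12] for a bounded range of $p$. A normal form treatment in Fourier-amalgam spaces has also been announced by Forlano and Oh; I have not seen it.

Using complete integrability, Harrop-Griffiths, Killip and Vişan [7] proved well-posedness in $H^s$ for $s>-1/2$. That theorem does not give Lipschitz dependence in $M_{2,p}$, and none of these Sobolev spaces contains $\ell^{\Phi_\gamma}L^2$. I know of no other proof of (G2).

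### Formulation

Define the *profile* of $u$ by $v(t,\xi)=e^{it\xi^2}\hat u(t,\xi)$. Since
$$\xi^2-(\xi+y)^2+(\xi+y+z)^2-(\xi+z)^2=2yz,$$
equation (1) becomes $v_t=\mp\frac{i}{2\pi}\mathcal N_t(v,v,v)$, where
$$
\mathcal N_t(f,g,h)(\xi)=\iint e^{2ityz}f(\xi+y)\,\overline{g(\xi+y+z)}\,h(\xi+z)\,dy\,dz .
$$
For compactly supported $f,g,h\in L^2$ this integral converges absolutely and is bounded by $\|f\|_1\|g\|_2\|h\|_2$.

For rough data the cubic term has to be defined by a limit. Following Christ [2], let $\chi_N(\xi)$ be any uniformly bounded sequence of compactly supported measurable functions tending pointwise to $1$. Set
$$
D_{t_0}(v_1,v_2,v_3)(t)=\lim_{N\to\infty}\int_{t_0}^t\mathcal N_s\big(\chi_Nv_1(s),\chi_Nv_2(s),\chi_Nv_3(s)\big)\,ds. \tag{2}
$$

For a compact interval $I$, let $A(I)$ consist of the functions $v:I\to B$ of the form
$$
v(t)=\sum_{j=1}^\infty e^{i\lambda_jt}f_j,\qquad \lambda_j\in\mathbb R,\quad \sum_j\|f_j\|_B<\infty .
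$$
The norm is the infimum of $\sum_j\|f_j\|_B$ over all such representations. It dominates $\sup_I\|v(t)\|_B$ and does not increase under restriction to a subinterval. Absolutely convergent series in $A(I)$ converge, so $A(I)$ is a Banach space contained in $C(I;B)$.

We shall see that for $v_1,v_2,v_3\in A(I)$ the limit (2) exists in $L^2_{\rm loc}$ and in $\mathcal S'$, and is independent of the cutoffs. A *solution* on $I\ni0$ is a function $u$ whose profile lies in $A(I)$ and satisfies Duhamel's equation
$$
v=\hat u_0\mp\tfrac{i}{2\pi}D_0(v,v,v). \tag{3}
$$

**Theorem 1.** *Let $\rho_k=\Phi^{-1}\big(\frac1{k+1}\big)$, and assume*
$$
\sum_{k\ge0}\rho_k\,\frac{\log(k+2)}{k+1}<\infty. \tag{H}
$$
*There is a nondecreasing function $\delta:(0,\infty)\to(0,\infty)$, with $\delta(T)\to0$ as $T\to0$, such that the following holds. Suppose that $0\in I\subset[-T,T]$ and $24\,\delta(T)r^2\le1$. Then every $u_0$ with $\|\hat u_0\|_B\le r$ has a unique solution on $I$. The profiles of two such solutions satisfy*
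$$
\|v\|_{A(I)}\le2\|\hat u_0\|_B,\qquad \|v-\tilde v\|_{A(I)}\le2\|v(0)-\tilde v(0)\|_B .
$$

For $\Phi(s)=s^p$ we have $\rho_k=(k+1)^{-1/p}$, so (H) holds for every $1\le p<\infty$. Multiplication by $e^{-it\xi^2}$ is then a strongly continuous group of isometries of $B$. Hence the solution map is Lipschitz from the ball of radius $r$ into $C(I;M_{2,p})$. This gives **(G1)**.

For $\Phi_\gamma$, the inequality $\Phi_\gamma(s)\ge\exp(-s^{-1/\gamma})$ gives $\rho_k\le(\log(k+1))^{-\gamma}$ for $k\ge1$. So (H) holds for $\gamma>2$. Taking $I=[0,1]$ and $r$ small gives **(G2)**. In this space even the free group is not strongly continuous, so norm continuity in time is asserted for the profile.

As in [6], uniqueness holds in an auxiliary space, here $A(I)$ in place of a $U^2$ space. Section 5.1 shows that our solutions are the limits of the classical ones, so the flow does not depend on this choice.

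### What is new

The main contribution is the proof, which occupies Sections 2–4. It treats (G1) and (G2) together, with no dyadic decomposition or modulation cases, and it quotes no estimate from dispersive PDE or harmonic analysis.

The method also improves the Orlicz results of [6] in three ways:

* Large data are allowed (Theorem 1).
* The condition $\gamma>1$ suffices (Proposition 5).
* The almost global lifespan $\exp(\varepsilon^{-1/\gamma})$ becomes $\exp(c/\varepsilon)$ (Proposition 6).

Several ideas have antecedents. Estimates with the resonance function restricted to an interval are central in Kwon–Oh–Yoon [10] and in Correia–Oliveira–Silva [3], who also use Schur's test. An operator supported on the exact resonant set appears, in two dimensions, in Faou–Germain–Hani [4]. Superposition of modulated free waves underlies the transference principle for Bourgain spaces [13, §2.6]. The observation here is that each individual level set defines a bounded operator on $B$, with enough decay to iterate directly in $A(I)$.

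### Two elementary facts

Implicit constants depend only on $\Phi$.

First, $\|f\|_B$ is monotone in $|f|$ and satisfies Minkowski's integral inequality. To see the latter, apply it in each $L^2(E_n)$, then for $\|\cdot\|_\Phi$ on finitely many coordinates, and pass to the limit.

Second, $\|a\|_\Phi\le1$ is equivalent to $\sum_n\Phi(|a_n|)\le1$. In that case at most $k$ of the numbers $|a_n|$ exceed $\rho_k$. By rearrangement, for distinct integers $n_0,n_1,\dots$ and $R>0$,
$$
\sum_{k\ge0}\frac{|a_{n_k}|}{R+k}\le\omega(R)\,\|a\|_\Phi,\qquad\text{where}\quad \omega(R):=\sum_{k\ge0}\frac{\rho_k}{R+k}. \tag{4}
$$

## 2. The estimate on one hyperbola

For $\sigma\ne0$ define
$$
Q_\sigma(f,g,h)(\xi)=\int_{\mathbb R}f(\xi+y)\,\overline{g(\xi+y+\sigma/y)}\,h(\xi+\sigma/y)\,\frac{dy}{|y|}.
$$
For compactly supported $f,g,h\in L^2$, the substitution $z=\sigma/y$ gives, for almost every $\xi$,
$$
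\mathcal N_t(f,g,h)=\int_{\mathbb R}e^{2it\sigma}Q_\sigma(f,g,h)\,d\sigma. \tag{5}
$$

**Lemma 2.** *For $f,g,h\in B$ and $\sigma\neq0$,*
$$\|Q_\sigma(|f|,|g|,|h|)\|_B\lesssim\omega(\sqrt{|\sigma|})\,\|f\|_B\|g\|_B\|h\|_B.$$

*Proof.* We may assume that $f,g,h$ are nonnegative and have norm one. Put $R=\sqrt{|\sigma|}$ and $z(y)=\sigma/y$. The substitution $y\mapsto\sigma/y$ preserves $dy/|y|$, exchanges the roles of $f$ and $h$, and exchanges the regions $|y|<R$ and $|y|>R$. So it suffices to bound the part $q(\xi)$ of the integral over $|y|>R$. In this region $|z'|\le1$.

*Cauchy–Schwarz.* For nonnegative $F,G,H\in L^2$,
$$
\begin{aligned}
&\int\Big(\int F(\xi+y)\,G(\xi+y+z(y))\,H(\xi+z(y))\,dy\Big)^2d\xi\\
&\qquad\le\|F\|_2^2\iint G(\xi+y+z(y))^2H(\xi+z(y))^2\,d\xi\,dy
=\|F\|_2^2\|G\|_2^2\|H\|_2^2 .
\end{aligned}\tag{6}
$$
For the equality, translate $\xi$ by $z(y)$ and then integrate in $y$.

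*Localization.* The set $Y_m=E_m\cap\{|y|>R\}$ is an interval of length at most one. We discard the $m$ for which it is empty, and put
$$l_m=\Big\lfloor\inf_{Y_m}z\Big\rfloor,\qquad w_m=\sup_{Y_m}\frac1{|y|}.$$
Then $z(Y_m)\subset[l_m,l_m+2]$, and $w_k,\,w_{-k-1}\le 2/(R+k)$ for $k\ge0$.

Let $a_n,b_n,c_n$ be the $L^2$ norms of $f,g,h$ on $[n,n+4]$. These sequences have $\Phi$-norm at most $4$, so their entries are at most $4\rho_0$. If $\xi\in E_n$ and $y\in Y_m$, the arguments of $f,g,h$ lie in the intervals of length $4$ starting at $n+m$, $n+m+l_m$ and $n+l_m$, respectively. Apply (6) to the restrictions of $f,g,h$ to these intervals and sum over $m$. This gives
$$
\|q\|_{L^2(E_n)}\le\sum_mK_{n,m}\,c_{n+l_m},\qquad K_{n,m}=w_m\,a_{n+m}\,b_{n+m+l_m}.
$$

*Schur's test.* Put $M=64\rho_0\,\omega(R)$. Applying (4) separately to $m\ge0$ and $m<0$, we get, for all $n$ and $j$,
$$
\sum_mK_{n,m}\le4\rho_0\sum_mw_ma_{n+m}\le M,\qquad
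\sum_mK_{j-l_m,m}\le4\rho_0\sum_mw_mb_{j+m}\le M. \tag{7}
$$
Since $\Phi(0)=0$, the first bound lets us apply Jensen's inequality with the weights $K_{n,m}/M$. The second bound then gives
$$
\sum_n\Phi\Big(\frac{\|q\|_{L^2(E_n)}}{4M}\Big)
\le\sum_{n,m}\frac{K_{n,m}}M\,\Phi\Big(\frac{c_{n+l_m}}4\Big)
=\sum_j\Phi\Big(\frac{c_j}4\Big)\sum_m\frac{K_{j-l_m,m}}M\le1 .
$$
Thus $\|q\|_B\le4M$. ∎

## 3. Integration in time

**Lemma 3.** *For each $T>0$ there are continuous functions $\alpha_k:\mathbb R\to\mathbb C$ such that*
$$
\int_0^te^{i\lambda s}ds=\sum_{k\in\mathbb Z}\alpha_k(\lambda)e^{ikt/T}\quad(|t|\le T),\qquad
\sum_k|\alpha_k(\lambda)|\lesssim\min(T,|\lambda|^{-1}).
$$

*Proof.* By scaling we may take $T=1$. Fix $\psi\in C_c^\infty(-\pi,\pi)$ equal to $1$ on $[-1,1]$. Let $\alpha_k(\lambda)$ be the Fourier coefficients on $[-\pi,\pi]$ of
$$
\psi(t)\int_0^te^{i\lambda s}ds=\int_0^1t\psi(t)e^{i\theta\lambda t}\,d\theta=\frac{\psi(t)e^{i\lambda t}-\psi(t)}{i\lambda}.
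$$
For real $\mu$, the Fourier coefficients of $t\psi(t)e^{i\mu t}$ and $\psi(t)e^{i\mu t}$ are $O((1+|k-\mu|)^{-2})$. Their $\ell^1$ norms are therefore bounded uniformly in $\mu$. The middle expression gives the bound $O(1)$, and the last gives $O(|\lambda|^{-1})$ for $\lambda\ne0$. ∎

With a sufficiently large constant $C$, define
$$
\delta(T)=C\int_{\mathbb R}\min(T,|\sigma|^{-1})\,\omega(\sqrt{|\sigma|})\,d\sigma .
$$
The substitution $|\sigma|=R^2$ gives
$$
\delta(1)=4C\sum_{k\ge0}\rho_k\int_0^\infty\frac{\min(R,R^{-1})}{R+k}\,dR\lesssim\sum_{k\ge0}\rho_k\frac{\log(k+2)}{k+1}<\infty. \tag{8}
$$
This is the only use of (H). It follows that $\delta(T)\le\max(1,T)\,\delta(1)<\infty$. By dominated convergence, $\delta(T)\to0$ as $T\to0$.

**Proposition 4.** *Let $t_0\in I\subset[t_0-T,t_0+T]$ and $v_1,v_2,v_3\in A(I)$. For each $t\in I$, the limit (2) exists in $L^2_{\rm loc}$ and in $\mathcal S'$, and is independent of the cutoffs. Moreover,*
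$$
\|D_{t_0}(v_1,v_2,v_3)\|_{A(I)}\le\delta(T)\,\|v_1\|_{A(I)}\|v_2\|_{A(I)}\|v_3\|_{A(I)}.
$$

*Proof.* First take $v_1=e^{i\lambda_1t}f$, $v_2=e^{i\lambda_2t}g$ and $v_3=e^{i\lambda_3t}h$, and put $\lambda=\lambda_1-\lambda_2+\lambda_3$. By (5), Fubini's theorem and Lemma 3, the integral in (2) equals
$$
\sum_ke^{ik(t-t_0)/T}\int_{\mathbb R}e^{i(\lambda+2\sigma)t_0}\,\alpha_k(\lambda+2\sigma)\,Q_\sigma(\chi_Nf,\chi_Ng,\chi_Nh)\,d\sigma. \tag{9}
$$
Dropping the cutoffs and taking absolute values inside all integrals turns the $k$th coefficient into
$$
P_k=\int_{\mathbb R}|\alpha_k(\lambda+2\sigma)|\,Q_\sigma(|f|,|g|,|h|)\,d\sigma .
$$

Write $\phi(\sigma)=\min(T,|\sigma|^{-1})$ and $\kappa(\sigma)=\omega(\sqrt{|\sigma|})$. Both are nonincreasing in $|\sigma|$, so
$$\phi(\sigma')\kappa(\sigma)\le\phi(\sigma)\kappa(\sigma)+\phi(\sigma')\kappa(\sigma').$$
Hence $\int\phi(\sigma+\lambda/2)\kappa(\sigma)\,d\sigma\le2\int\phi\kappa$ for every $\lambda$. Minkowski's inequality and Lemmas 2 and 3 now give
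$$
\sum_k\|P_k\|_B\le\delta(T)\,\|f\|_B\|g\|_B\|h\|_B, \tag{10}
$$
provided $C$ was chosen large enough.

For general $v_1,v_2,v_3$, choose representations as exponential sums. For fixed $N$, the bound on $\mathcal N_s$ for compactly supported functions lets us expand the integral in (2) term by term. It is thus the sum of the expressions (9) over all triples of terms.

Let $P$ be the sum of the corresponding $P_k$ over all $k$ and all triples. By (10), $P\in B$. At every $\xi$ with $P(\xi)<\infty$, dominated convergence lets us replace $\chi_N$ by $1$ in the limit. The whole expression is bounded by a constant times $P$, uniformly in $N$ and $t$, so it also converges in $L^2_{\rm loc}$ and in $\mathcal S'$.

The limit is an exponential sum in $t$ whose coefficients are dominated by the $P_k$. Sum (10) over the triples and take the infimum over representations. ∎

## 4. Proof of Theorem 1

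The operator $D_0$ is trilinear over $\mathbb R$, and the constant function $\hat u_0$ has norm $\|\hat u_0\|_B$ in $A(I)$. Consider the right side of (3) on the closed ball of radius $2r$ in $A(I)$. By Proposition 4, its norm is at most $r+8\delta(T)r^3\le2r$, and its Lipschitz constant is at most $12\delta(T)r^2\le\frac12$. It therefore has a fixed point.

Two such fixed points satisfy
$$\|v-\tilde v\|_{A(I)}\le\|v(0)-\tilde v(0)\|_B+\tfrac12\|v-\tilde v\|_{A(I)}.$$
This gives the second estimate of the theorem. Taking $\tilde v=0$ gives the first.

For uniqueness in all of $A(I)$, let $v,\tilde v$ be the profiles of any two solutions, with norms at most $L$. Choose $\tau>0$ with $6L^2\delta(\tau)\le1$. Let $J\subset I$ be a compact interval of length at most $\tau$, and let $t_0\in J$. By (2) and (3),
$$v=v(t_0)\mp\tfrac i{2\pi}D_{t_0}(v,v,v)\quad\text{on }J,$$
and likewise for $\tilde v$. Proposition 4 gives $\|v-\tilde v\|_{A(J)}\le2\|v(t_0)-\tilde v(t_0)\|_B$. Covering $I$ by finitely many consecutive intervals $J$, we obtain
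$$
\sup_{t\in I}\|v(t)-\tilde v(t)\|_B\le C(L,I)\,\|v(0)-\tilde v(0)\|_B. \tag{11}
$$
This proves uniqueness. ∎

The proof of (G1) and (G2) is now complete.

## 5. Complements

### 5.1. Agreement with the classical flow

For $u_0\in H^\infty$, equation (1) has a global classical solution $u\in C^\infty(\mathbb R;H^\infty)$; see [1]. Since
$$\|f\|_B\lesssim\sum_n\|f\|_{L^2(E_n)}\lesssim\|(1+|\xi|)f\|_2,$$
its profile is a smooth $B$-valued function of $t$. Multiplying by a time cutoff and expanding in a Fourier series shows that the profile lies in $A(I)$. It satisfies (3) because $H^1$ is an algebra. By uniqueness, the classical solution is the solution of Theorem 1.

Since $H^\infty$ is dense in $M_{2,p}$, our solution map on $M_{2,p}$ is the unique continuous extension of the classical one.

In $\ell^{\Phi_\gamma}L^2$ smooth functions are not dense, so we approximate in a slightly weaker norm. Write $B_\gamma$ for the corresponding space $B$, and fix $2<\gamma'<\gamma$. For every $\varepsilon>0$,
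$$\sum_{k\ge2}\Phi_{\gamma'}\big(\varepsilon^{-1}(\log k)^{-\gamma}\big)<\infty.$$
Hence $B_\gamma\subset B_{\gamma'}$ continuously, and $\mathbf 1_{[-N,N]}\hat u_0\to\hat u_0$ in $B_{\gamma'}$ whenever $\hat u_0\in B_\gamma$. The truncated data lie in $H^\infty$ and have no larger $B_\gamma$ norm. By Theorem 1, their profiles are bounded in $A(I)$. Estimate (11) for $B_{\gamma'}$ then shows that these classical solutions converge to ours in $\ell^{\Phi_{\gamma'}}L^2$, uniformly on $I$.

### 5.2. The range $\gamma>1$

Each sum in (7) used the decay of only one of the sequences $a,b$. Using both saves a logarithm.

**Proposition 5.** *Theorem 1 remains true if (H) is replaced by $\sum_{k\ge0}\rho_k/(k+1)<\infty$. In particular, it holds for $\Phi_\gamma$ with any $\gamma>1$.*

*Proof.* We claim that $\sum_mK_{n,m}$ and $\sum_mK_{j-l_m,m}$ are bounded by a constant times the nonincreasing function
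$$
\tilde\omega(R)=\frac1R+\frac1R\int_0^R\rho_{\lfloor s\rfloor}\,ds+\sum_{k\ge0}\frac{\rho_k^2}{R+k}.
$$

Consider first $m=k$ or $m=-k-1$ with $0\le k<2R$. Since $w_m\le1/R$, rearrangement bounds these terms by a constant times $R^{-1}\sum_{0\le k<2R}\rho_k$. This is controlled by the first two terms of $\tilde\omega$.

For the remaining $m$ we have $Y_m=E_m\subset\{|y|\ge2R\}$, where $|z'|\le\frac14$. If two such indices have the same sign and $|m-m'|\ge2$, then
$$|l_m-l_{m'}|\le\tfrac14|m-m'|+1<|m-m'|.$$
So the maps $m\mapsto m\pm l_m$ are injective on each of the four classes determined by the sign and parity of $m$. Moreover,
$$
K_{n,m}\le w_m\big(a_{n+m}^2+b_{n+m+l_m}^2\big),\qquad
K_{j-l_m,m}\le w_m\big(a_{j+m-l_m}^2+b_{j+m}^2\big).
$$
The rearrangement argument for (4), applied to the squares on each class, bounds these sums by a constant times the last term of $\tilde\omega$. This proves the claim.

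Thus Lemma 2 holds with $\tilde\omega$ in place of $\omega$. Computing as in (8),
$$
\int_0^\infty\min(R,R^{-1})\,\tilde\omega(R)\,dR\lesssim1+\sum_k\frac{\rho_k}{k+1}+\sum_k\rho_k^2\,\frac{\log(k+2)}{k+1}.
$$
This is finite, because monotonicity gives $\rho_k\log(k+2)\le\sum_{j\le k}\rho_j/(j+1)\lesssim1$. Sections 3 and 4 now apply with $\tilde\omega$. ∎

### 5.3. Almost global existence

Guo [6, Corollary 1.13] obtains the lifespan $\exp(\varepsilon^{-1/\gamma})$ when $\hat u_0$ has size $\varepsilon$ in $L^{\Phi_\gamma}\cap L^\infty$, a subspace of $B_\gamma\cap L^\infty$.

**Proposition 6.** *Assume (H). There is $c>0$ such that, if $\|\hat u_0\|_B+\|\hat u_0\|_\infty\le\varepsilon\le c$, the solution exists for $|t|\le e^{c/\varepsilon}$.*

*Proof.* We repeat the argument in $B'=B\cap L^\infty$, with the sum of the two norms. In the proof of Lemma 2, let $f,g,h\ge0$ have norm one in $B'$, and put $R_1=\max(R,1)$.

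By the same proof, the part of $q$ over $|y|>R_1$ has $B$ norm $O(\omega(R_1))$. For $\xi\in E_n$ it is also bounded pointwise by
$$\int_{|y|>R_1}f(\xi+y)\frac{dy}{|y|}\le\sum_{k\ge0}\frac{2(a_{n+k}+a_{n-k-1})}{R_1+k}\lesssim\omega(R_1).$$
If $R<1$, the remaining part is at most $\int_{R<|y|\le1}f(\xi+y)\,dy/|y|$. Translations are uniformly bounded on $B'$, so this part has $B'$ norm $O(\log(1/R))$.

Hence Lemma 2 holds in $B'$ with the nonincreasing function $\omega(\max(R,1))+\log_+(1/R)$ in place of $\omega(R)$. For $T\ge2$, the resulting constant satisfies
$$
\delta(T)\lesssim1+\int_0^1\min(T,\sigma^{-1})\big(1+\log(1/\sigma)\big)\,d\sigma\lesssim(\log T)^2 .
$$
If $c$ is small, the condition $24\,\delta(T)\varepsilon^2\le1$ therefore holds for $T=e^{c/\varepsilon}$. ∎
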